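\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}_\rho}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Conformal--harmonic maps without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a four--manifold, B\'erard's conformal energy plays the part that the Dirichlet energy plays on a surface. The known analogue of the Eells--Sampson theorem for this functional requires a positive Yamabe invariant. We show that, when the target is negatively curved, positivity is needed only on the covering space where the homotopy class becomes trivial, and only for a conformal metric that need be neither complete nor invariant. In particular, on every closed conformally flat four--manifold, each $\pi_1$--injective homotopy class contains a smooth minimizer, although the Paneitz operator may have arbitrarily many negative eigenvalues. We also obtain an equivariant minimizer for every holonomy representation without fixed point on the sphere, and critical points of the renormalized energy on convex cocompact hyperbolic four--manifolds of critical exponent less than two.
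\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be closed connected Riemannian manifolds. A map $u:M\to N$ is harmonic if it is a critical point of $\int_M|du|^2$, that is, if its tension field $\tau=\tr\nabla du$ vanishes. When $N$ is nonpositively curved, Eells and Sampson \cite{ES} proved that every homotopy class contains a harmonic map. On a surface the energy depends only on the conformal class $[g]$, so their theorem attaches maps to a conformal structure. In higher dimension this invariance is lost.

To recover it, B\'erard \cite{Be} constructed a conformally invariant functional in each even dimension, by renormalizing the energy of a formal harmonic extension to the Poincar\'e metric. Its critical points are called conformal--harmonic, or C--harmonic. From now on $M$ has dimension four, and the functional is, up to a constant factor,
\begin{equation}\label{energy}
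 \E_g(u)=\int_M\Big(|\tau|^2+\frac23\scal|du|^2-2\ric(du,du)\Big)\,dvol_g .
\end{equation}
On functions this is the quadratic form of the Paneitz operator $P$.

The basic question is whether a given homotopy class contains a C--harmonic map. B\'erard showed that harmonic maps from Einstein manifolds are C--harmonic, and produced other examples by perturbation. The global result is due to Biquard and Madani \cite{BM}, who built on Lamm \cite{La} and Gursky--Viaclovsky \cite{GV}. Suppose that $N$ is nonpositively curved, and that the Yamabe invariant $\mu$ of $[g]$ satisfies
\[
 \mu>0,\qquad \frac1{12}\int_M\big(\scal^2-3|\ric|^2\big)+\frac16\mu^2>0 .
\]
Then $\E_g(u)\geq c\int_M|du|^2$, and every class contains a C--harmonic map. Later work concerns uniqueness at small energy \cite{LZ}, and examples and stability \cite{BNO}.

The condition $\mu>0$ excludes the manifolds that have the most interesting maps to negatively curved targets. For instance, it fails for every conformal class on a manifold that itself admits a negatively curved metric \cite{GL}. Moreover, without some positivity the direct method seems hopeless: as soon as $P$ has a negative eigenvalue, $\E_g$ is unbounded below on maps into a single geodesic.

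\vskip 0.2cm

We show that this difficulty belongs to the homotopy class and not only to the source.

\begin{theorem}\label{flat}
Let $(M,[g])$ be a closed locally conformally flat four--manifold and $N$ a closed manifold of negative sectional curvature. Every homotopy class of maps $M\to N$ which is injective on fundamental groups contains a smooth C--harmonic map minimizing $\E_g$ in the class.
\end{theorem}

Nothing is assumed about the Yamabe invariant, the $Q$--curvature, the Paneitz operator or the developing map. The theorem applies, for example, to all flat conformal structures on a closed hyperbolic four--manifold, such as those obtained by bending \cite{JM}. For these, $\mu$ is negative and $P$ may have any large number of negative eigenvalues.

Theorem \ref{flat} is a case of the following statement, which combines Theorems \ref{lower} and \ref{existence}. We write $\lambda_0$ for the bottom of the $L^2$--spectrum of the nonnegative Laplacian.

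\begin{theorem}\label{main}
Let $(M,[g])$ be a closed conformal four--manifold, $N$ a closed manifold of negative sectional curvature and $\varphi:M\to N$ a continuous map. Let $\hat M\to M$ be the covering with $\pi_1\hat M=\ker\varphi_*$. Assume one of the following conditions.
\begin{itemize}
\item[(A)] There is a metric $\hat g$ on $\hat M$, conformal to the lift of $g$, with $\ric_{\hat g}\leq\frac12\scal_{\hat g}\,\hat g$. It need not be complete, nor invariant under the deck group.
\item[(B)] For some representative $g$ on $M$ and some $\theta\in[0,\frac43]$,
\[
 \tfrac23\scal\, g-(2-\theta)\ric+\big(1-\tfrac34\theta\big)\lambda_0(\hat M,g)\,g>0 .
\]
\end{itemize}
Then $\E_g$ attains its infimum on the homotopy class of $\varphi$ at a smooth C--harmonic map. The same is true for all metrics in a $C^2$--neighbourhood of $g$.
\end{theorem}

Condition (A) holds whenever $\hat M$ is conformal to a manifold of nonnegative sectional curvature. In Theorem \ref{flat}, $\hat M$ is the universal cover, and one takes for $\hat g$ the pull--back of the round metric by the developing map \cite{Ku}. For $\theta=\frac43$, condition (B) reads $\ric<\scal g$, which is the inequality that Biquard and Madani extract from their hypotheses. So Theorem \ref{main} contains their existence result for negatively curved targets. The other endpoint $\theta=0$ gives the following.

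\begin{corollary}\label{pinched}
The conclusion of Theorem \ref{flat} also holds if $[g]$, instead of being conformally flat, contains a metric with sectional curvature in $(-\frac{17}{16},-1]$.
\end{corollary}

A conformally flat four--manifold comes with a holonomy representation into the M\"obius group of $\mathbb S^4$, which is the isometry group of $\mathbb H^5$. For this representation we obtain a conformally invariant analogue of the theorem of Donaldson and Corlette \cite{Do,Co}. The holonomy need not be discrete or faithful.

\begin{theorem}\label{holonomy}
Let $(M,[g])$ be a closed locally conformally flat four--manifold whose holonomy fixes no point of $\mathbb S^4$. Then there is a smooth equivariant C--harmonic map $\tilde M\to\mathbb H^5$ which minimizes $\E_g$ among equivariant maps.
\end{theorem}

The proofs under (A) and for the holonomy rest on one idea. The conformal invariance of $\E_g$ extends to Weyl connections, and we choose the Weyl connection \emph{as a function of the map $u$}. It is obtained by averaging translates of $\hat g$ along the geodesic that joins a reference map to $u$. This choice creates an error that is cubic in $du$. For exactly one way of mixing the Bochner formula into $\E_g$, the error vanishes on maps of rank one, and it is then absorbed by the curvature of the target. Averaging along geodesics is the device behind the amenability of the boundary action of a hyperbolic group \cite{Ad}. Mixing in the Bochner formula, with a different coefficient, is the method of \cite{GV,BM}.

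\vskip 0.2cm

The hypotheses cannot simply be dropped. In Section \ref{examples} we show that $\E_g$ can be unbounded below in Theorem \ref{flat} if the class is not injective, or if $N$ is only nonpositively curved. We also show that the constant $\lambda_0$ in (B) is optimal for Einstein metrics, once finite covers are allowed.

When the conformal infinity has odd dimension, B\'erard defined instead a renormalized energy for asymptotically harmonic maps on the filling, and computed its first variation. Our method produces critical points of it on convex cocompact hyperbolic four--manifolds of critical exponent less than $2$ (Theorem \ref{odd}).

We do not settle the existence problem for an arbitrary conformal class, where one would have to find saddle points, and we make no claim of uniqueness.

\section{Equivariant maps}

Let $(Y,h)$ be a complete simply connected manifold with sectional curvature in $[-b^2,-1]$, and let $\rho:\pi_1M\to\operatorname{Isom}(Y)$ be a representation with image $\Gamma$. We denote by $\A$ the set of smooth $\rho$--equivariant maps $\tilde M\to Y$, and we put $\hat M=\tilde M/\ker\rho$. Invariant quantities descend to $M$, and all integrals and norms $\|\cdot\|_p$ are taken over $(M,g)$. We write $\Delta=\dv\nabla$.

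\begin{definition}
The representation $\rho$ is \emph{admissible} if $\Gamma$ fixes no point of $\partial_\infty Y$, or if $\Gamma$ lies in the deck group of a closed manifold covered by $Y$.
\end{definition}

We assume throughout that $\rho$ is admissible. This covers Theorem \ref{main}: after scaling $h$, take $Y=\tilde N$ and $\rho=\varphi_*$. The maps of $\A$ are then lifts of the smooth maps homotopic to $\varphi$, and each such map has a lift in $\A$.

Fix $u_0\in\A$. Constants $c,C>0$ never depend on the variable map $u\in\A$. For such a map, let $c_x:[0,1]\to Y$ be the geodesic from $u_0(x)$ to $u(x)$, and set
\[
 f=d(u,u_0),\qquad Z(x)=c_x'(1),\qquad L=1+\|du\|_2 .
\]
The function $f$ is Lipschitz, with $|df|\le|du|+|du_0|$, and $Z$ is a smooth section of $u^*TY$ of length $f$. In an orthonormal frame $(e_i)$ we write $u_i=du(e_i)$, and we put
\[
 S=u^*h,\qquad \Theta=|du|^2g-S,\qquad \kappa=-\sum_{i,j}\langle R^h(u_i,u_j)u_j,u_i\rangle\geq0 .
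\]
The Bochner formula and its integral are
\begin{gather}
 \tfrac12\Delta|du|^2=|\nabla du|^2+\langle\nabla\tau,du\rangle+\langle\ric,S\rangle+\kappa,\label{bochner}\\
 \int|\tau|^2=\int\big(|\nabla du|^2+\langle\ric,S\rangle+\kappa\big).\label{intbochner}
\end{gather}
With Kato's inequality and the embedding $W^{1,2}\subset L^4$, they give
\begin{equation}\label{garding}
 \|\tau\|_2^2+\|\nabla du\|_2^2+\|du\|_4^2\leq C\big(\max(\E_g(u),0)+L^2\big).
\end{equation}

\subsection{The distance to the reference map}

The first lemma is a Poincar\'e inequality of the kind found in \cite{KKS,Ko}.

\begin{lemma}\label{normalize}
For every $u\in\A$ there is an isometry $\sigma$ of $Y$ commuting with $\Gamma$ such that $\|d(\sigma\circ u,u_0)\|_4\leq CL$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_p$ generate $\pi_1M$, put $D(z)=\sum_jd(z,\rho(\gamma_j)z)$, and fix $z_0\in Y$. The function $D$ is convex. We claim that for each $z$ there is a $\sigma$ commuting with $\Gamma$ such that
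\begin{equation}\label{displacement}
 d(\sigma z,z_0)\leq C(1+D(z)).
\end{equation}
If $\Gamma$ has no fixed point at infinity, $D$ is proper. By convexity it grows at least linearly, and we take $\sigma=1$. Otherwise $\Gamma$ lies in a cocompact deck group, and it is trivial or generated by one axial isometry. If it is trivial, take $\sigma$ in the deck group. If it is cyclic, $D$ is $\Gamma$--invariant and is minimal exactly on the axis. The points at distance $1$ from the axis form a compact set modulo $\Gamma$, so $D$ grows linearly in the distance to the axis, and we take $\sigma\in\Gamma$.

Choose a relatively compact open set $U\subset\tilde M$ containing a fundamental domain, a ball $U_0$ and the balls $\gamma_jU_0$. Put $m(x)=\int_Ud(u(x),u(x'))\,dx'$. Integrating $|du|$ along segments in finitely many overlapping coordinate balls gives $\int_Um\leq CL$. Hence some $x_0\in U_0$ satisfies $m(x_0)+\sum_jm(\gamma_jx_0)\leq CL$, and the triangle inequality gives $D(u(x_0))\leq CL$. Apply \eqref{displacement} to $z=u(x_0)$. We obtain $\|d(\sigma\circ u,u_0)\|_1\leq CL$, and the Sobolev--Poincar\'e inequality concludes the proof.
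\end{proof}

Replacing $u$ by $\sigma\circ u$ changes neither $L$, nor $\|\tau\|_2$, nor $\E_g(u)$. We say that $u$ is \emph{normalized} if $\|f\|_4\leq CL$ with the constant of the lemma.

\begin{lemma}\label{convex}
For $a>0$ put $\Phi_a=(a^2+f^2)^{1/2}$. Then
\begin{align}
 \langle\nabla Z,du\rangle&\geq|du|^2-|du|\,|du_0|,\label{Z}\\
 \langle\nabla(Z/\Phi_a),du\rangle&\geq a^2\Phi_a^{-3}|du|^2-2a^{-1}|du|\,|du_0|.\label{W}
\end{align}
In particular,
\begin{equation}\label{near}
 \int\frac{|du|^2}{(1+f)^3}\leq C\big(\|\tau\|_2+L\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_i$ be the Jacobi field along $c_x$ with end values $du_0(e_i)$ and $u_i$. Then $\nabla_{e_i}Z=J_i'(1)$. As $|J_i|$ is convex, $\langle J_i'(1),J_i(1)\rangle\geq|J_i(1)|(|J_i(1)|-|J_i(0)|)$. Summing over $i$ gives \eqref{Z}. Using $|Z|=f$ and the bound on $df$, we get
\[
 \langle\nabla(Z/\Phi_a),du\rangle\geq\frac{|du|^2-|du||du_0|}{\Phi_a}-\frac{f^2}{\Phi_a^3}\big(|du|^2+|du||du_0|\big),
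\]
which implies \eqref{W}. For \eqref{near}, take $a=1$ and integrate by parts, noting that $|Z/\Phi_a|\leq1$.
\end{proof}

\subsection{Averaging along geodesics}

A family $(\beta_z)_{z\in Y}$ of smooth $1$--forms on $\tilde M$ is \emph{equivariant} if $\gamma^*\beta_{\rho(\gamma)z}=\beta_z$ for all $\gamma\in\pi_1M$. We call it \emph{regular} if, in addition, it is smooth in $(x,z)$ and $|\beta_z|+|\partial_z\beta_z|\leq K$ for some constant $K$. We use two constructions.

First, suppose that $\Gamma$ is discrete and torsion free, and let $\beta$ be the lift of a $1$--form on $\hat M$. Choose a Borel fundamental domain $F\subset Y$ for $\Gamma$. Then
\begin{equation}\label{spread}
 \beta_z=(\gamma^{-1})^*\beta\qquad\text{for }z\in\rho(\gamma)F
\end{equation}
is a well defined equivariant family, Borel in $z$.

Second, let $(\beta_z)$ be an equivariant Borel family such that each derivative $\nabla^j\beta_z$, $j\geq0$, is bounded uniformly in $(x,z)$. Let $\eta\geq0$ be a smooth cut--off function equal to $1$ near $0$. The averages
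\begin{equation}\label{zsmooth}
 \beta'_z=\frac{\int_Y\eta(d(z,z'))\,\beta_{z'}\,dz'}{\int_Y\eta(d(z,z'))\,dz'}
\end{equation}
form a regular family, because the volumes of balls of a given radius in $Y$ are bounded above and below.

\begin{lemma}\label{average}
Let $(\beta_z)$ be a regular family, $k\geq1$ an integer and $u\in\A$. Then
\[
 \beta(x)=\int_0^1\beta_{c_x(t^k)}(x)\,dt
\]
defines a smooth $1$--form on $M$, and
\begin{equation}\label{derivative}
 \nabla_X\beta=\int_0^1(\nabla_X\beta_z)\big|_{z=c_x(t^k)}\,dt+\Lambda_0(du_0(X))+\Lambda_1(du(X)).
\end{equation}
Here $\Lambda_0$ and $\Lambda_1$ are linear maps with values in $T^*_x\tilde M$, whose operator norms satisfy
\begin{equation}\label{Lambda}
 |\Lambda_0|\leq\frac{8K}{(1+f)^{1/k}},\qquad|\Lambda_1|\leq\min\Big(K,\frac{5K}{kf}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The form $\beta$ is invariant because $c_{\gamma x}=\rho(\gamma)c_x$. Put $s=t^k$, so that $dt$ becomes $d\nu=\frac1ks^{1/k-1}ds$. Differentiation gives \eqref{derivative} with
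\[
 \Lambda_i(v)=\int_0^1\partial_z\beta_z\big(J(s)\big)\big|_{z=c_x(s)}\,d\nu(s),
\]
where $J$ is the Jacobi field along $c_x$ equal to $v$ at $s=i$ and to $0$ at the other end. Since $|J|\leq|v|$, we have $|\Lambda_i|\leq K$. Now let $f>0$ and $|v|=1$, and write $b(s)=\beta_{c_x(s)}(x)$. We treat tangent and normal vectors separately. For normal fields, the curvature bound gives $|J|''\geq f^2|J|$.

Consider $\Lambda_1$. If $v$ is tangent to $c_x$, then $J=\pm s\,c_x'/f$, and
\[
 \Lambda_1(v)=\pm\frac1{kf}\int_0^1s^{1/k}b'(s)\,ds=\pm\frac1{kf}\Big(b(1)-\int_0^1b\,d\nu\Big)
\]
has norm at most $2K/(kf)$. If $v$ is normal, then $|J(s)|\leq\sinh(sf)/\sinh f$. So $|J(s)|/s$ is at most $1/\cosh(f/2)\leq2/f$ on $(0,\frac12]$, and at most $2e^{-(1-s)f}$ on $[\frac12,1]$. Hence $|\Lambda_1(v)|\leq3K/(kf)$.

Consider $\Lambda_0$, for which we may assume $f\geq1$. If $v$ is normal, then $|J(s)|\leq e^{-sf}$ and $\int e^{-sf}d\nu\leq f^{-1/k}$. If $v$ is tangent, the interval $[0,1/f]$ has measure $f^{-1/k}$ and contributes at most $Kf^{-1/k}$. The remaining interval contributes $\pm f^{-1}\int_{1/f}^1m\,b'\,ds$, where $m(s)=\frac1k(1-s)s^{1/k-1}$ decreases to $0$. Integration by parts bounds this by $2Kf^{-1}m(1/f)\leq2Kf^{-1/k}$. Thus $|\Lambda_0|\leq4Kf^{-1/k}$.
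\end{proof}

\section{A lower bound for the conformal energy}

\begin{theorem}\label{lower}
Let $\rho$ be admissible. Suppose either that $\Gamma$ is discrete and torsion free and that \textup{(A)} or \textup{(B)} holds, or that $M$ is locally conformally flat, $Y=\mathbb H^5$ and $\rho$ is the holonomy. Then there are $c,C>0$ such that
\begin{equation}\label{coercive}
 \E_g(u)\geq c\,\|du\|_2^2-C\qquad\text{for all }u\in\A .
\end{equation}
\end{theorem}

The validity of \eqref{coercive} depends only on $[g]$. The constant $C$ cannot be omitted, since the identity of a hyperbolic manifold has $\E_g=-8\vol(M)$.

\subsection{Proof under condition (A), and for the holonomy}

For a $1$--form $\beta$, put
\begin{gather*}
 G=\tfrac12\scal g-\ric,\qquad G_\beta=G+\mathcal L(\beta)-Q(\beta),\\
 \mathcal L(\beta)=2\operatorname{sym}\nabla\beta-2(\dv\beta)g,\qquad Q(\beta)=2\beta\otimes\beta+|\beta|^2g .
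\end{gather*}
The usual formulas for a conformal change show that $G_{dw}$ is the tensor $G$ of the metric $e^{2w}g$. The operator $\mathcal L$ is linear and $Q$ is convex. So an inequality $G_\beta\geq-\varepsilon g$ is preserved by averaging.

\subsubsection{A family of Weyl connections}

There is an equivariant Borel family with $G_{\beta_z}\geq0$ for all $z$. Under (A), write $\hat g=e^{2w}g$ and apply \eqref{spread} to $dw$. In the case of the holonomy, let $g_z$ be the round visual metric of $\mathbb S^4$ seen from $z\in\mathbb H^5$. Write its pull--back by the developing map as $e^{2w_z}g$, and take $\beta_z=dw_z$.

These forms may be unbounded. We apply Proposition \ref{mollify} below to each of them, and then the averaging \eqref{zsmooth}. For every $\varepsilon>0$, this gives a regular family with
\begin{equation}\label{family}
 G_{\beta_z}\geq-\varepsilon g\qquad\text{for all }z\in Y .
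\end{equation}
Its constant $K$ depends on $\varepsilon$.

\subsubsection{Control of the error}

Let $u\in\A$ be normalized. We may assume $L\geq2$ and $\E_g(u)\leq L^2$, since \eqref{coercive} is clear for the other maps. By \eqref{garding},
\begin{equation}\label{apriori}
 \|\tau\|_2+\|du\|_4+\|f\|_4\leq CL,
\end{equation}
with $C$ independent of $\varepsilon$. Let $\beta$ be the form of Lemma \ref{average} for the family \eqref{family} and $k=1$. Let
\[
 B=\nabla du-\beta\otimes du-du\otimes\beta+g\otimes du(\beta^\sharp)
\]
be the Hessian of $u$ for the Weyl connection defined by $\beta$. By Proposition \ref{formulas} below,
\begin{equation}\label{use}
 \tfrac32\E_g(u)\geq\|B\|_2^2+\int\big(\kappa+2\langle G_\beta,S\rangle\big).
\end{equation}
We have $\langle\mathcal L(\beta),S\rangle=-2\langle\Theta,\nabla\beta\rangle$ and $S\geq0$. So \eqref{derivative}, \eqref{family} and the convexity of $Q$ give
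\[
 \langle G_\beta,S\rangle\geq-\varepsilon|du|^2-2\langle\Theta,\Lambda_0\circ du_0\rangle-2\langle\Theta,\Lambda_1\circ du\rangle .
\]
The last term is cubic in $du$. By \eqref{rankone} it satisfies
\[
 4|\langle\Theta,\Lambda_1\circ du\rangle|\leq8|\Lambda_1|\,|du|\,\kappa^{1/2}\leq\kappa+16|\Lambda_1|^2|du|^2 .
\]
With \eqref{Lambda}, we obtain the pointwise inequality
\[
 \kappa+2\langle G_\beta,S\rangle\geq-2\varepsilon|du|^2-C_\varepsilon\frac{|du|^2}{1+f}.
\]
By H\"older's inequality, \eqref{near} and \eqref{apriori},
\[
 \int\frac{|du|^2}{1+f}\leq\|du\|_2^{4/3}\Big(\int\frac{|du|^2}{(1+f)^3}\Big)^{1/3}\leq CL^{5/3}.
\]
Therefore \eqref{use} becomes
\begin{equation}\label{error}
 \tfrac32\E_g(u)\geq\|B\|_2^2-2\varepsilon L^2-C_\varepsilon L^{5/3}.
\end{equation}

\subsubsection{The Hessian term}

It remains to bound $\|B\|_2$ from below with a constant that does not depend on $\beta$. This is possible because $B$ controls the $4$--Laplacian of $u$, which is conformally invariant: by \eqref{fourlaplacian},
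\[
 |\dv(|du|^2du)|\leq4|du|^2|B|.
\]
Take $a=L$ in \eqref{W}, multiply by $|du|^2$ and integrate by parts. With \eqref{apriori}, this gives
\[
 L^2\int\Phi_L^{-3}|du|^4\leq4\|du\|_4^2\|B\|_2+\frac CL\int|du|^3\leq CL^2\big(\|B\|_2+1\big).
\]
Also $\int\Phi_L^3\leq CL^3$. By the Cauchy--Schwarz inequality,
\[
 \frac{L^4}{16}\leq\|du\|_2^4\leq\int\Phi_L^{-3}|du|^4\int\Phi_L^3\leq CL^3\big(\|B\|_2+1\big).
\]
Hence $\|B\|_2+1\geq c_0L$, where $c_0>0$ is independent of $\varepsilon$, and so $\|B\|_2^2\geq\frac12c_0^2L^2-1$.

\subsubsection{Conclusion}

Choose $\varepsilon=c_0^2/8$. Then \eqref{error} gives
\[
 \tfrac32\E_g(u)\geq\tfrac14c_0^2L^2-CL^{5/3}-1,
\]
which implies \eqref{coercive}.\qed

\subsection{Proof under condition (B)}

The tension field controls the energy of maps into negatively curved manifolds; see \cite{CJ} for estimates of this type. What we need is the following constant.

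\begin{proposition}\label{spectral}
Suppose that $\Gamma$ is discrete and torsion free. For every $\lambda<\lambda_0(\hat M,g)$ there is a constant $C_\lambda$ such that
\[
 \|\tau\|_2^2\geq\lambda\|du\|_2^2-C_\lambda\qquad\text{for all }u\in\A .
\]
\end{proposition}

\begin{proof}
We may assume $\lambda_0>0$, so that $\hat M$ is not compact. There is then a positive function $\psi$ on $\hat M$ with $\Delta\psi+\lambda_0\psi=0$ \cite{Su}. By the Harnack inequality and elliptic estimates, the form $\alpha=-d\log\psi$ is bounded together with each of its derivatives. It satisfies $\dv\alpha-|\alpha|^2=\lambda_0$. By \eqref{spread} and \eqref{zsmooth} we get a regular family with $\dv\beta_z-|\beta_z|^2\geq\lambda_0$.

Let $u$ be normalized, and let $\beta$ be given by Lemma \ref{average} for an integer $k$. In what follows $C$ does not depend on $k$. By \eqref{derivative} and \eqref{Lambda},
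\[
 f^2\big(\dv\beta-|\beta|^2\big)\geq\lambda_0f^2-Cf^{2-1/k}-\frac Ckf|du| .
\]
The integral of the left side equals $\|df\|_2^2-\|df+f\beta\|_2^2$. Since $\|df\|_2\leq L+C$ and $\|f\|_2\leq CL$, it follows that
\[
 \lambda_0\|f\|_2^2\leq L^2\big(1+Ck^{-1}+CL^{-1/k}\big).
\]
On the other hand, integrating \eqref{Z} gives $L^2-CL\leq\|f\|_2\|\tau\|_2$. For $L>C$ we deduce
\[
 \|\tau\|_2^2\geq\frac{\lambda_0(L-C)^2}{1+Ck^{-1}+CL^{-1/k}} .
\]
Fix $k$ large. The right side then exceeds $\lambda L^2$ for all large $L$, and the maps with bounded $L$ are accounted for by $C_\lambda$.
\end{proof}

Now apply \eqref{intbochner} to $\theta\|\tau\|_2^2$ in \eqref{energy}, and use $|\nabla du|^2\geq\frac14|\tau|^2$. This gives
\[
 \E_g(u)\geq\big(1-\tfrac34\theta\big)\|\tau\|_2^2+\int\big\langle\tfrac23\scal g-(2-\theta)\ric,S\big\rangle .
\]
Under (B), Proposition \ref{spectral} with $\lambda$ close to $\lambda_0$ yields \eqref{coercive}.\qed

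\section{Existence of minimizers}

\begin{theorem}\label{existence}
Let $\rho$ be admissible and suppose that \eqref{coercive} holds. Then $\E_g$ attains its infimum on $\A$. Moreover, \eqref{coercive} holds, with other constants, for all metrics $C^2$--close to $g$.
\end{theorem}

Together with Theorem \ref{lower}, this proves Theorems \ref{flat}, \ref{main} and \ref{holonomy}.

\begin{proof}[Proof of Corollary \ref{pinched}]
Let the sectional curvatures $K_{ij}$ lie in $[-a,-1]$ with $a<\frac{17}{16}$. In an orthonormal frame,
\[
 \tfrac23\scal-2\ric(e_1,e_1)=\tfrac43\sum_{2\leq i<j}K_{ij}-\tfrac23\sum_{j\geq2}K_{1j}\geq2-4a>-\tfrac94 .
\]
McKean's inequality \cite{Mc} gives $\lambda_0(\tilde M)\geq\frac94$. So (B) holds with $\theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}

Put $A=\frac23\scal g-2\ric$, and let $\mathcal J\zeta=\nabla^*\nabla\zeta-\sum_iR^h(\zeta,u_i)u_i$ be the Jacobi operator. The first variation of $\tau$ in the direction $\zeta$ is $-\mathcal J\zeta$. Hence
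\begin{equation}\label{variation}
 d\E_g(\zeta)=-2\int\langle\tau,\mathcal J\zeta\rangle+2\int\langle du\circ A,\nabla\zeta\rangle ,
\end{equation}
and the C--harmonic map equation is
\begin{equation}\label{EL}
 \mathcal J\tau+\dv(du\circ A)=0 .
\end{equation}

\subsubsection{Improving a minimizing sequence}

We use the harmonic map heat flow $\partial_tu=\tau$. For every initial map in $\A$, it has a unique smooth solution in $\A$ for all $t\geq0$, along which $\|du\|_2$ does not increase \cite{ES,Lab}. Since $\mathcal J\geq\nabla^*\nabla$, formula \eqref{variation} gives along the flow
\[
 \frac d{dt}\E_g(u)\leq-\|\nabla\tau\|_2^2+\|A\|_\infty^2\|du\|_2^2 .
\]
Let $(u_j)$ be a minimizing sequence. By \eqref{coercive}, there is a constant $C_1$ with $\|A\|_\infty^2\|du_j\|_2^2\leq C_1$. Run the flow from $u_j$. As long as $\|\nabla\tau\|_2^2>C_1+1$, the functional decreases at a rate of at least $1$. It is bounded below, so there is a first time at which $\|\nabla\tau\|_2^2\leq C_1+1$. Replace $u_j$ by the map at that time, and normalize it.

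We obtain a normalized minimizing sequence along which $\|du\|_2$ and $\|\nabla\tau\|_2$ are bounded. By \eqref{garding} and the Sobolev inequality, $\|du\|_4$ and $\|\tau\|_4$ are bounded too.

\subsubsection{Compactness}

Multiply \eqref{bochner} by $|du|^2$ and integrate. This gives
\[
 \tfrac12\big\|d|du|^2\big\|_2^2\leq\|\nabla\tau\|_2\|du\|_6^3+C\|du\|_4^4 .
\]
The Sobolev inequality for $|du|^2$ then gives $\|du\|_8^4\leq C\|du\|_8^3+C$ along the sequence. So $\|du_j\|_8$ is bounded. By Morrey's inequality the $u_j$ are equicontinuous. As they are normalized, they stay at a bounded distance from $u_0$.

In global coordinates on $Y$, with Christoffel symbols $\Gamma^Y$, we have
\begin{equation}\label{coordinates}
 \Delta u=\tau-\Gamma^Y(u)(du,du).
\end{equation}
Along the sequence, the right side is bounded in $L^4_{loc}$, so $(u_j)$ is bounded in $W^{2,4}_{loc}$. The right side is then bounded in $W^{1,2}_{loc}$, so $(u_j)$ is bounded in $W^{3,2}_{loc}$. A subsequence converges in $C^0_{loc}\cap W^{2,2}_{loc}$ to an equivariant map $u\in W^{3,2}_{loc}$. The functional is continuous for this convergence, so $\E_g(u)=\inf_{\A}\E_g$.

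Let $\zeta$ be a smooth vector--valued function supported in a small ball. Extended by equivariance, the maps $u_j+s\zeta$ belong to $\A$. In the limit, $\E_g(u+s\zeta)\geq\E_g(u)$. Thus $u$ is a weak solution of \eqref{EL}.

\subsubsection{Regularity}

In coordinates, \eqref{EL} is an equation for $\tau\in W^{1,2}_{loc}$, and it implies
\[
 |\Delta\tau|\leq C|du|\,|\partial\tau|+C\big(|\partial^2u|+|du|^2+|du|\big)(1+|\tau|).
\]
Locally, $du\in L^p$ for all $p<\infty$, while $\partial^2u,\tau\in L^4$. So $\Delta\tau\in L^q$ for all $q<2$. Hence $\tau\in L^p$ for all $p<\infty$ and $\partial\tau\in L^q$ for all $q<4$. By \eqref{coordinates}, $u\in W^{2,p}$ for all $p<\infty$. Repeating the argument gives $\tau\in W^{2,p}$ and $u\in W^{3,p}$ for all $p<\infty$. Schauder estimates now show that $u$ is smooth.

\subsubsection{Nearby metrics}

If $\|g'-g\|_{C^2}\leq\delta$ with $\delta$ small, then
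\[
 |\E_{g'}(u)-\E_g(u)|\leq C\delta\big(\|\nabla du\|_2^2+\|du\|_2^2\big).
\]
By \eqref{garding} and \eqref{coercive}, the right side is at most $C\delta(\E_g(u)+C)$. So $\E_{g'}\geq\frac12\E_g-C$ when $\delta$ is small enough.\qed

\section{Examples and the renormalized energy}\label{examples}

\subsection{The role of the hypotheses}

If one asks for a lower bound on all intermediate finite covers, as Theorem \ref{lower} provides, then some positivity on $\hat M$ is necessary.

\begin{proposition}\label{necessary}
Suppose that $\Gamma$ is residually finite, and that $\int_{\hat M}\psi P\psi<0$ for some $\psi\in C_c^\infty(\hat M)$. Then there is a subgroup $\Gamma'\subset\Gamma$ of finite index such that, on the closed manifold $\hat M/\Gamma'$, the conformal energy of $\Gamma'$--equivariant maps is unbounded below.
\end{proposition}

\begin{proof}
Choose $\Gamma'$ so that a relatively compact neighbourhood of $\operatorname{supp}\psi$ embeds in $\hat M/\Gamma'$. Since $Y$ is contractible, there is a smooth $\Gamma'$--equivariant map $v$ equal to a constant $z$ near $\operatorname{supp}\psi$. Let $\xi\in T_zY$ be a unit vector. Replace $v$ there by $\exp_z(t\psi\,\xi)$, and extend by equivariance. The new map has conformal energy $\E_g(v)+t^2\int\psi P\psi$.
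\end{proof}

\begin{remark}
If $g$ is Einstein, then $P=\Delta^2-\frac16\scal\Delta$, and (B) with $\theta=0$ reads $\lambda_0(\hat M)>-\frac16\scal$. Suppose instead that $\lambda_0(\hat M)<-\frac16\scal$, with $\Gamma$ infinite and residually finite. As $0$ is not an $L^2$--eigenvalue on $\hat M$, the spectrum of $-\Delta$ meets the interval $(0,-\frac16\scal)$. So $P$ takes negative values on $C_c^\infty(\hat M)$, and Proposition \ref{necessary} applies. The threshold in (B) is therefore exact.
\end{remark}

\begin{remark}
On a hyperbolic manifold, $P=\Delta(\Delta+2)$. There are closed hyperbolic four--manifolds with $b_1>0$ \cite{Mi}. On their cyclic covers of large degree, $-\Delta$ has arbitrarily many eigenvalues in $(0,2)$, and each of them gives a negative eigenvalue of $P$. For these manifolds $\E_g$ is unbounded below on the trivial homotopy class, while it has a minimizer in every injective class. So injectivity cannot be removed from Theorem \ref{flat}.
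\end{remark}

\begin{remark}
Nor can one allow flats in the target. Let $\Sigma$ be a closed hyperbolic three--manifold and $M=N=(\mathbb R/2\pi\mathbb Z)\times\Sigma$. This manifold is conformally flat and nonpositively curved, and $A=-4\,dt^2$. The maps $u_a(t,q)=(t+a\sin t,q)$ are homotopic to the identity, and
\[
 \E_g(u_a)=\E_g(\mathrm{id})-\tfrac32a^2\vol(M).
\]
\end{remark}

\subsection{When the conformal infinity has dimension three}

Let $(X,g_+)$ be an asymptotically hyperbolic Einstein four--manifold, and $r$ the geodesic defining function of a metric at infinity. B\'erard \cite{Be} showed that an asymptotically harmonic map $u:\overline X\to N$ has an expansion $\exp_{u|_{\partial X}}(U_2r^2+U_3r^3+\cdots)$, in which $U_3$ is not determined locally. He also showed that the constant term of its energy on $\{r\geq\varepsilon\}$, as $\varepsilon\to0$, is independent of the choice of $r$. For a harmonic map, the first variation of this renormalized energy in a direction $\zeta$ is $-3\int_{\partial X}\langle\zeta,U_3\rangle$. So a harmonic map is critical exactly when $U_3=0$; compare \cite{Ma} for proper maps.

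\begin{theorem}\label{odd}
Let $X=\mathbb H^4/\Gamma_0$ be a noncompact convex cocompact hyperbolic manifold with $\lambda_0(X)>2$, and let $N$ be a closed manifold of negative sectional curvature. Every $\pi_1$--injective homotopy class of maps $\overline X\to N$ contains a map which is smooth on $\overline X$, harmonic on $X$, and critical for the renormalized energy.
\end{theorem}

By Sullivan's formula \cite{Su}, the hypothesis $\lambda_0(X)>2$ means that the critical exponent of $\Gamma_0$ is less than $2$.

\begin{proof}
View $\mathbb H^4$ as a hemisphere of $\mathbb S^4$, and let $\iota$ be the reflection in the equator. The group $\Gamma_0$ acts conformally on $\mathbb S^4$ and commutes with $\iota$. If $\Omega\subset\mathbb S^4$ is the complement of its limit set, then $M=\Omega/\Gamma_0$ is the double of $\overline X$. Give $M$ an $\iota$--invariant metric $g$ in its conformal class. On $X$ we have $g_+=r_0^{-2}g$, where $r_0$ is a smooth odd function on $M$.

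The given class defines a representation $\pi_1M\to\Gamma_0\to\pi_1N$ for which $\hat M=\Omega$. The round metric satisfies (A), so \eqref{coercive} holds. Minimize $\E_g$ among even maps, meaning those with $u\circ\iota=u$. The proof of Theorem \ref{existence} applies, because the heat flow and the normalization preserve evenness. At the even limit $u$ we have $d\E_g(\zeta)=\frac12d\E_g(\zeta+\zeta\circ\iota)=0$ for all $\zeta$. Thus $u$ is a smooth even C--harmonic map, and its restriction to $\overline X$ lies in the given class.

The equation \eqref{EL} is conformally covariant \cite{Be}. For the metric $g_+$ it reads $\mathcal J\tau_+=2\tau_+$, where
\[
 \tau_+=r_0^2\,\tau_g-2r_0\,du(\nabla^gr_0)
\]
is the tension field of $u$ on $(X,g_+)$. Since $u$ is even, its normal derivative vanishes on $\partial X$. Hence $\tau_+=O(r_0^2)$ and $\tau_+\in L^2(X,g_+)$. For a compactly supported function $\chi$, the equation and Kato's inequality give
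\[
 \lambda_0(X)\int_X\chi^2|\tau_+|^2\leq\int_X|\nabla(\chi\tau_+)|^2\leq\int_X\big(2\chi^2+|d\chi|^2\big)|\tau_+|^2 .
\]
As $X$ is complete, we may let $\chi\to1$ with $\sup|d\chi|\to0$. We conclude that $\tau_+=0$.

Finally, write the geodesic defining function as $r=e^\omega r_0$. The function $\omega$ solves the noncharacteristic first order equation
\[
 2\langle dr_0,d\omega\rangle+r_0|d\omega|^2=(1-|dr_0|^2)/r_0
\]
with prescribed values on $\partial X$. This problem is invariant under $\iota$, so $\omega$ extends to an even function near $\partial X$. In the associated collar, $\iota$ is $(p,r)\mapsto(p,-r)$. Therefore $u$ is even in $r$, and $U_3=0$.
\end{proof}

\section{Formulas for Weyl connections}

We prove here the two statements used in Section 3.

\begin{proposition}\label{formulas}
Let $u\in\A$, let $\beta$ be any smooth $1$--form on $M$, and put $u_\beta=du(\beta^\sharp)$ and
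\[
 B_{ij}=\nabla du(e_i,e_j)-\beta_iu_j-\beta_ju_i+\delta_{ij}u_\beta .
\]
Then
\begin{gather}
 \tfrac32\E_g(u)=\int\Big(|B|^2+\tfrac12|\tr B|^2+\kappa+2\langle G_\beta,S\rangle\Big),\label{identity}\\
 |\dv(|du|^2du)|\leq4|du|^2|B| .\label{fourlaplacian}
\end{gather}
Moreover, every linear map $\Lambda:T_{u(x)}Y\to T_x^*\tilde M$ satisfies
\begin{equation}\label{rankone}
 |\langle\Theta,\Lambda\circ du\rangle|\leq2|\Lambda|\,|du|\,\kappa^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Applying \eqref{intbochner} to two thirds of the term $|\tau|^2$ in \eqref{energy} gives
\[
 \tfrac32\E_g(u)=\int\Big(|\nabla du|^2+\tfrac12|\tau|^2+\kappa+2\langle G,S\rangle\Big),
\]
which is \eqref{identity} for $\beta=0$. In general $\tr B=\tau+2u_\beta$, and
\[
 |B|^2=|\nabla du|^2-2\langle\beta,d|du|^2\rangle+2\langle\tau,u_\beta\rangle+2|\beta|^2|du|^2+2|u_\beta|^2 .
\]
Since $\dv\Theta=\frac12d|du|^2-\langle\tau,du\rangle$, it follows that
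\[
 |B|^2+\tfrac12|\tr B|^2=|\nabla du|^2+\tfrac12|\tau|^2-4\langle\dv\Theta,\beta\rangle+2\langle Q(\beta),S\rangle .
\]
Integrating by parts, $-4\int\langle\dv\Theta,\beta\rangle=4\int\langle\Theta,\nabla\beta\rangle=-2\int\langle\mathcal L(\beta),S\rangle$. This proves \eqref{identity}.

Next, $\sum_j\langle B_{ij},u_j\rangle=\frac12e_i(|du|^2)-\beta_i|du|^2$. The terms in $\beta$ therefore cancel in the formula
\[
 |du|^2\tr B+2\sum_{i,j}\langle B_{ij},u_j\rangle u_i=\dv(|du|^2du).
\]
With $|\tr B|\leq2|B|$, this gives \eqref{fourlaplacian}.

Finally, choose the frame so that the $u_i$ are orthogonal. Then $\Theta$ is diagonal, with entries $\Theta_j=\sum_{i\neq j}|u_i|^2\leq|du|^2$. The curvature of $Y$ is at most $-1$, so $\kappa\geq\sum_j\Theta_j|u_j|^2$. Hence
\[
 |\langle\Theta,\Lambda\circ du\rangle|\leq|\Lambda|\sum_j\Theta_j|u_j|\leq2|\Lambda|\Big(\sum_j\Theta_j^2|u_j|^2\Big)^{1/2}\leq2|\Lambda|\,|du|\,\kappa^{1/2}.\qedhere
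\]
\end{proof}

\begin{proposition}\label{mollify}
For every $\varepsilon>0$ there is a linear integral operator $\beta\mapsto\beta'$ on the $1$--forms of $\tilde M$, commuting with $\pi_1M$, with the following property. If $\beta$ is smooth and $G_\beta\geq0$, then
\[
 G_{\beta'}\geq-\varepsilon g,\qquad|\nabla^j\beta'|\leq C_{j,\varepsilon}\quad(j\geq0),
\]
where the constants do not depend on $\beta$.
\end{proposition}

\begin{proof}
The trace of $G_\beta\geq0$ is $\dv\beta+|\beta|^2\leq\frac16\scal$. Multiplying by the square of a cut--off function and integrating, we see that $\int|\beta|^2\leq C$ on every unit ball of $\tilde M$.

Let $\phi$ be a smooth radial function supported in the unit ball of $\mathbb R^4$, with $\int\phi^2=1$. Let $t\leq\frac12$ be small compared with the injectivity radius. For a tensor field $T$, put
\[
 \M T(x)=\int_{T_x\tilde M}\phi(v)^2\,\Pi_{tv}^{-1}T(\exp_xtv)\,dv,
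\]
where $\Pi_{tv}$ is parallel transport along the geodesic with initial vector $tv$. The operator $\M$ has a smooth invariant kernel, so each derivative of $\M\beta$ is bounded in terms of $t$. It commutes with contractions, and preserves the order on symmetric tensors. With $m=\M(|\beta|^2)$, we claim that
\begin{equation}\label{commutator}
 |\nabla\M\beta-\M\nabla\beta|\leq Ct\,m^{1/2}.
\end{equation}

To see this, move $x$ along a geodesic with unit velocity $X$, keeping $v$ parallel. The velocity of $\exp_xtv$ is the end value of a Jacobi field with initial value $X$ and zero initial derivative. It can be written $\Pi_{tv}X+(d\exp_x)_{tv}W(tv)$, where $W$ is a smooth vector field near $0$ in $T_x\tilde M$ with $W(\xi)=O(|\xi|^2)$ and $dW(\xi)=O(|\xi|)$. Put $b(v)=\Pi_{tv}^{-1}\beta(\exp_xtv)$. Differentiating the parallel transports produces curvature terms of size $O(t)|b|$. So
\[
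 \nabla_X\M\beta-(\M\nabla\beta)(X,\cdot)=\int\phi^2\Big(t^{-1}W(tv)\cdot\partial_vb+O(t)|b|\Big)\,dv .
\]
The vector field $v\mapsto t^{-1}W(tv)$ and its divergence are $O(t)$. After an integration by parts, the right side is at most $Ct\int(\phi^2+|\phi||d\phi|)|b|\,dv$. The Cauchy--Schwarz inequality gives \eqref{commutator}.

Now set $\beta'=(1-t)\M\beta$. Applying $\M$ to $G_\beta\geq0$ and using \eqref{commutator}, we get
\[
 \mathcal L(\M\beta)\geq\M Q(\beta)-\M G-Ct\,m^{1/2}g .
\]
We also have $Q(\M\beta)\leq\M Q(\beta)$ by convexity, $\M Q(\beta)\geq mg$, and $\M G=G+O(t)$. Therefore
\begin{align*}
 G_{\beta'}&=G+(1-t)\mathcal L(\M\beta)-(1-t)^2Q(\M\beta)\\
 &\geq\big(t(1-t)m-Ct\,m^{1/2}-Ct\big)g\ \geq\ -C't\,g .
\end{align*}
It suffices to take $t$ small enough.
\end{proof}

\end{document}
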